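\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\dto}{\xrightarrow{d}}

\title{Limiting distributions of large matchings in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the number of matchings of size $\ell=\ell(n)$ in $\Gnp$. For $np\to\infty$, we prove that $\ln X$ is asymptotically normal under two necessary conditions only: $n^2(1-p)\to\infty$ and $\pr(X>0)\to1$. This includes perfect matchings at every density above their threshold. We prove the same for $np\to0$, and for $np\to c>0$ unless $\ell$ is very close to the matching number. We also show that the explicit log-normal law of Gao and Sato holds if and only if $\ell=o((n^2p)^{3/4})$. Their conjecture is a special case.
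\end{abstract}

\section{Introduction}

Let $\Gnp$ be the binomial random graph, and let $X_{n,\ell}$ count its matchings with $\ell$ edges. For fixed $\ell$, asymptotic normality of $X_{n,\ell}$ is a case of Ruci\'nski's theorem~\cite{R} on small subgraphs. At the other extreme, Janson~\cite{J} proved that the number of perfect matchings is asymptotically log-normal when $p=\Omega(n^{-1/2})$ and $1-p=\Omega(1)$. Gao and Sato~\cite{GS}, using a method of Gao~\cite{G}, located the change between the two behaviours at $\ell=\Theta(n\sqrt p)$. Their main theorem gives an explicit log-normal law for all $\ell=\Omega(n\sqrt p)$, provided that $1-p=\Omega(1)$ and $p\ge n^{-1/8+\eps}$. For smaller $p$ they treat part of this range, always with $\ell^3=o(n^4p^2)$. They conjectured that $p=\omega(n^{-1/2})$ suffices for all $\ell$, and left the case $p=O(n^{-1/2})$ open.

We prove this conjecture and find the exact range of their formula. It holds for all $\ell$ when $p=\omega(n^{-2/3})$, and it fails for the largest matchings otherwise. Only the centring fails, however. We show that $\ln X_{n,\ell}$ remains asymptotically normal whenever $np\to\infty$ and matchings of size $\ell$ exist with probability tending to $1$. We also determine the normalising constant. It exhibits a second transition near $np=2\ln\ln n$, below which the isolated vertices can contribute more to the fluctuations than the number of edges does.

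Central limit theorems are known for several related quantities. Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} completed the proof of one for the matching number of $\mathcal G(n,c/n)$. Cao~\cite{C} treated optimisation problems with random weights, and Lam and Sen~\cite{LS} treated the monomer--dimer free energy with random weights on graphs of bounded degree. Wee and Mao~\cite{WM} analysed the monomer--dimer partition function of $\Gnp$ at small activity, in order to detect planted matchings. To our knowledge, no limit law was known for the number of perfect matchings when $p=o(n^{-1/2})$.

The arguments in~\cite{J,G,GS} rest on the concentration of the count given the number of edges. We work with the logarithm instead, and bound the variance of its non-linear part by the Efron--Stein inequality. The proof has two parts. In the first, either $np\ge\ln^4n$ or $\ell$ is small, and we show that all edges lie in nearly the same number of $\ell$-matchings. For this we iterate a symmetry between two deleted vertices, an idea taken from Johansson, Kahn and Vu~\cite{JKV}.

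In the second part the graph is sparse and $\ell$ is large, and we pass to the matching polynomial, whose zeros are real by the theorem of Heilmann and Lieb~\cite{HL}. Its vertex recursion was used on sparse graphs by Bordenave, Lelarge and Salez~\cite{BLS}. We need that recursion at polynomially small values of the variable. We reach them by a descent through scales, as in proofs of the local semicircle law (see~\cite{EKYY}), together with Chatterjee's concentration argument~\cite{Ch}. The smallest zeros are controlled by a version of the theorem of Bast, Mehlhorn, Sch\"afer and Tamaki~\cite{BMST} on short augmenting paths.

One range remains open: $np\to c\in(0,\infty)$ with $\ell$ within $O(n/\ln n)$ of the expected matching number. We expect that $\ln X_{n,\ell}$ is asymptotically normal there too whenever $\pr(X_{n,\ell}>0)\to1$, but we do not prove this.

\section{Main results}

Throughout, $G$ is distributed as $\Gnp$ and $1\le\ell\le n/2$. We write $e(G)$ for the number of edges, $\nu$ for the matching number and $I$ for the number of isolated vertices. Put $X=X_{n,\ell}$ and
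\[
N=\binom n2,\quad m=Np,\quad d=np,\quad \la=\ex X,\quad
\beta=\ell\sqrt{\frac{1-p}{m}},\quad
\Lambda=\ln\frac{\ex\nu}{\max\{1,\ex\nu-\ell\}}.
\]
An event holds a.a.s.\ if its probability tends to $1$. The symbols $o_p$ and $O_p$ denote bounds in probability.

\begin{thm}\label{t:main}
Suppose that $n^2(1-p)\to\infty$ and that $X>0$ a.a.s. Let $a$ be a median of $\ln X$. Then
\[
\frac{\ln X-a}{\sigma}\dto\N(0,1)
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $np\to\infty$, with $\sigma^2=\beta^2+n\ee^{-np}\Lambda^2$;
\item[(ii)] $np\to0$, with $\sigma^2=m\Lambda^2$;
\item[(iii)] $np\to c\in(0,\infty)$ and $\ex\nu-\ell=\omega(n/\ln n)$, with some $\sigma=\Omega(\beta)$.
\end{itemize}
\end{thm}

\noindent{\bf Remark}: The two standing hypotheses are necessary. Without them, along a subsequence, $X=0$ or $G=K_n$ has probability bounded away from zero. Together they imply $m(1-p)\to\infty$. In (i), we have $\sigma\sim\beta$ for all $\ell$ if $d\ee^{-d}\ln^2n\to0$. If instead $d\ee^{-d}\ln^2n\to\infty$ and $\ex\nu-\ell\le n^{1-\eps}$, the second term dominates.
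\smallskip

The next theorem gives the exact range of the formula in~\cite[Theorem 3]{GS}.

\begin{thm}\label{t:formula}
Suppose that $m(1-p)\to\infty$. Then
\begin{equation}\label{formula}
\frac{\ln(\ee^{\beta^2/2}X/\la)}{\beta}\dto\N(0,1)
\end{equation}
if and only if $\ell=o(m^{3/4})$.
\end{thm}

If $\beta\to0$, then $\ell=O(\sqrt m)$, and \eqref{formula} gives $(X-\la)/(\beta\la)\dto\N(0,1)$. If $\beta=\Omega(1)$, then $\sigma=\Omega(1)$ in Theorem~\ref{t:main}. So, for $1-p=\Omega(1)$, the transition from normal to log-normal occurs at $\ell=\Theta(n\sqrt p)$ at all densities. For perfect matchings, the existence theorem of Erd\H os and R\'enyi~\cite{ER} yields the following.

\begin{cor}
Let $n$ be even, $np-\ln n\to\infty$ and $n^2(1-p)\to\infty$. Let $X$ be the number of perfect matchings and $a$ a median of $\ln X$. Then
\[
\sqrt{\frac{2p}{1-p}}\,(\ln X-a)\dto\N(0,1).
\]
One may replace $a$ by $\ln\la-\beta^2/2$ if and only if $p=\omega(n^{-2/3})$.
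\end{cor}

Most of Theorem~\ref{t:main} comes from the next two results, which identify the source of the fluctuations. In both, $a_n$ is a deterministic sequence.

\begin{thm}\label{t:flat}
Suppose that $m(1-p)\to\infty$, and that $d\ge\ln^4n$ or $\ell=o(\min\{m,n\})$. Then $X>0$ a.a.s., and
\[
\ln X=a_n+\frac{\ell}{m}\,(e(G)-m)+o_p(\beta).
\]
If $\ell\le m^{0.8}$, we may take $a_n=\ln\la-\beta^2/2+O(\ell^3(1-p)/m^2)$.
\end{thm}

\begin{thm}\label{t:sparse}
Suppose that $d\to\infty$, $d\le\ln^4n$, $\ell=\Omega(n)$, and $X>0$ a.a.s. With $\sigma^2=\beta^2+n\ee^{-d}\Lambda^2$,
\[
\ln X=a_n+\frac{\ell}{m}\,(e(G)-m)-\Lambda(I-\ex I)+o_p(\sigma),
\]
and $(\ln X-a_n)/\sigma\dto\N(0,1)$.
\end{thm}

\noindent{\bf Remark}: We pass to subsequences freely. If Theorem~\ref{t:flat} applies, then $(\ln X-a_n)/\beta\dto\N(0,1)$ by the central limit theorem for $e(G)$. In that range, $\sigma\sim\beta$ in (i) and (ii). This is clear for $d\ge\ln^4n$, and otherwise follows from $\Lambda\sim\ell/\ex\nu$, since $\ex\nu\sim n/2$ in (i) and $\ex\nu\sim m$ in (ii). Any valid centring is within $o(\sigma)$ of the median. Thus Theorem~\ref{t:main} reduces to the last two theorems and the case $d=O(1)$, $\ell=\Omega(m)$, which is treated in Section~\ref{s:bounded}.
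\smallskip

For a pair $e$ of vertices, let $\xi_e$ be the indicator of $e\in G$, and let $\Delta_eF=F(G+e)-F(G-e)$. We use the Efron--Stein inequality~\cite[Theorem 3.1]{BLM} in the forms
\begin{align}
\Var F&\le p(1-p)\sum_e\ex(\Delta_eF)^2=(1-p)\,\ex\sum_{e\in G}(\Delta_eF)^2,\label{ES1}\\
\Var F&\le\sum_v\ex\Var(F\mid G-v).\label{ES2}
\end{align}
For the second, group the pairs by their larger vertex, and note that conditioning on less can only increase the expected conditional variance. We write $X_j(H)$ for the number of $j$-matchings of a graph $H$, and $X_j=X_j(G)$.

\section{Proof of Theorems~\ref{t:formula} and~\ref{t:flat}}

When $X>0$, let $\pi_e$ be the proportion of $\ell$-matchings of $G$ that contain $e$. Then $\sum_e\pi_e=\ell$. Define
\[
V=\sum_{e\in G}\Big(\pi_e-\frac{\ell}{e(G)}\Big)^2=\sum_{e\in G}\pi_e^2-\frac{\ell^2}{e(G)}.
\]

\begin{lemma}\label{l:flat}
Suppose that $m\to\infty$, and that $d\ge\ln^4n$ or $\ell=o(\min\{m,n\})$. There is an event $\E$ of probability $1-O(m^{-20})$ on which
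\[
X>0,\qquad |e(G)-m|\le m^{0.6},\qquad \max_e\pi_e=O(\ell/m),
\]
and such that $\ex(V\one_\E)=o(\ell^2/m)$. If $d\ge\ln^4n$ or $\ell\le m^{0.8}$, then $\ex(V\one_\E)=O(\ell^3/m^2)$, and all implicit constants are absolute.
\end{lemma}

We first deduce the two theorems, and prove the lemma in Section~\ref{s:flat}.

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Let $F=\ln\max\{X,1\}$. For $e\in G$ we always have $0\le\Delta_eF\le e(G)$, and on $\E$ we have $\Delta_eF=-\ln(1-\pi_e)$. Since $\ell=o(m)$, on $\E$,
\[
\sum_{e\in G}\Big(\Delta_eF-\frac\ell m\Big)^2\le3V+O(\ell^4m^{-3})+O(\ell^2m^{-1.8})=3V+o(\ell^2/m).
\]
By the Cauchy--Schwarz inequality, $\ex(e(G)^3\one_{\E^c})=O(m^{-7})$. So \eqref{ES1} gives $\Var(F-\ell e(G)/m)=o(\beta^2)$. This proves the first assertion with $a_n=\ex F$.

Now let $\ell\le m^{0.8}$. On $\E$,
\[
\sum_{e\in G}\Delta_eF=\ell+\frac{\ell^2}{2e(G)}+\frac V2+O(\ell^3/m^2).
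\]
Expanding $1/e(G)$ about $1/m$ to second order gives $\ex(\one_\E/e(G))=1/m+O(m^{-2})$. Therefore
\[
\frac{\mathrm d}{\mathrm dp}\ex F=\frac1p\,\ex\sum_{e\in G}\Delta_eF=\frac{\ell}{p}+\frac{\ell^2}{2Np^2}+O\Big(\frac{\ell^3}{N^2p^3}\Big).
\]
The condition $\ell\le m^{0.8}$ persists as $p$ increases, so we may integrate from $p$ to $1$. At density $1$ we have $F=\ln(\la/p^\ell)$. Hence $\ex F=\ln\la-\beta^2/2+O(\ell^3(1-p)/m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
If $\ell=o(m^{3/4})$, then Theorem~\ref{t:flat} applies and $\ell^3(1-p)/m^2=o(\beta)$. This gives \eqref{formula}.

Conversely, suppose that $\ell\ge cm^{3/4}$ along a subsequence, where $c>0$. Then $\ell^3/m^2\ge c^2\beta$ and $\ell^3/m^2\to\infty$. If $e(G)<\ell$, then $X=0$. For $\ell\le j\le m$, since $\ell^2/N=O(1)$,
\[
\frac{\ex(X\mid e(G)=j)}{\la}\le\prod_{i<\ell}\frac{1-i/m}{1-i/N}\le\exp\Big(-\frac{\beta^2}{2}-(1+o(1))\frac{\ell^3}{6m^2}\Big).
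\]
We have $\pr(e(G)\le m)\to1/2$. By Markov's inequality, the left side of \eqref{formula} is therefore at most $-c^2/7$ with probability at least $1/2-o(1)$. So \eqref{formula} fails.
\end{proof}

\subsection{Proof of Lemma~\ref{l:flat}}\label{s:flat}

The bound $|e(G)-m|\le m^{0.6}$ has the required probability by Chernoff's inequality, and we include it in $\E$.

\medskip\noindent\emph{Case 1: $d<\ln^4n$ and $\ell=o(\min\{m,n\})$.}
Let $Q$ be the largest number of edges meeting a set of $2\ell$ vertices. Counting extensions of a matching by one edge gives
\begin{equation}\label{extend}
(e(G)-Q)X_{j-1}\le jX_j\le e(G)X_{j-1}\qquad(1\le j\le\ell).
\end{equation}
If $\eps\to0$ sufficiently slowly, then
\[
\pr(Q\ge\eps m)\le\Big(\frac{\ee n}{2\ell}\Big)^{2\ell}\Big(\frac{12\ell}{\eps n}\Big)^{\eps m}\le\ee^{-\eps m/2}=O(m^{-20}).
\]
When $Q<\eps m$, we get $X>0$ and $\pi_e\le X_{\ell-1}/X_\ell\le(1+o(1))\ell/e(G)$. Hence $V\le\ell\max_e\pi_e-\ell^2/e(G)=o(\ell^2/m)$.

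If $\ell\le m^{0.8}$, we use instead the event that the maximum degree $\Delta$ is at most $m^{0.05}$. It has probability $1-O(m^{-20})$, because $\pr(\Delta\ge r)\le nd^r/r!\le3md^{r-1}/r!$ and $d\le m^{o(1)}$. On this event $Q\le2\ell\Delta$, and for $e\in G$,
\[
\frac{X_{\ell-1}-2\Delta X_{\ell-2}}{X_\ell}\le\pi_e\le\frac{X_{\ell-1}}{X_\ell}.
\]
By \eqref{extend}, $\pi_e=(1+O(\ell\Delta/m))\ell/e(G)$. Thus $V=O(\ell^4\Delta^2/m^3)=O(\ell^3/m^2)$.

\medskip\noindent\emph{Case 2: $d\ge\ln^4n$.}
Give a pair $e$ the weight $\omega_e=1$ if $e\in G$, and $\omega_e=n^{-10}$ otherwise. The weight of a matching of $K_n$ is the product of the weights of its pairs. Let $W_j(U)$ be the total weight of the $j$-matchings of $K_n-U$. For $0\le2j<n-|U|$, put
\[
R_j(U)=\max_{u,v\notin U}\frac{W_j(U+u)}{W_j(U+v)}.
\]
We have $R_0(U)=1$. Also $R_j(U)\le n^{10}$, since exchanging $u$ and $v$ alters at most one pair of a matching.

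Let $j\ge1$, take distinct $v,w\notin U$, and put $U'=U+v+w$. For $u\notin U'$ write $y_u=W_{j-1}(U'+u)$. Let $S_v=\sum_{u\notin U'}\omega_{vu}y_u$, and define $S_w$ likewise. Then
\begin{equation}\label{pair}
W_j(U+v)=W_j(U')+S_w,\qquad W_j(U+w)=W_j(U')+S_v.
\end{equation}
The $y_u$ depend only on $G-U'$. Given that graph, $S_v$ and $S_w$ are independent and have the same distribution. Let $\mu$ be their conditional mean, and let $L=\ln^3n$. By Bernstein's inequality, with probability $1-\ee^{-\Omega(L)}$,
\begin{equation}\label{bern}
|S_v-\mu|\le\mu/3+Ly_{\max},\qquad \tfrac12dy_{\min}\le S_v\le3dy_{\max}.
\end{equation}
The second estimate only requires $v$ to have between $d/2$ and $2d$ neighbours outside $U'$. Let $\E$ include \eqref{bern} for all $j$, all $U'$ of size at most $40\ln n$, and all $v\in U'$. There are $\ee^{O(\ln^2n)}$ such conditions, so $\E$ has the required probability.

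Assume that $\E$ holds. If $\mu\ge6Ly_{\max}$, then $S_w/S_v\le3$. Otherwise $S_w\le9Ly_{\max}$, and so $S_w/S_v\le18LR_{j-1}(U')/d\le R_{j-1}(U')/2$. By \eqref{pair},
\[
R_j(U)\le\max\Big\{3,\ \tfrac12\max_{U'}R_{j-1}(U')\Big\}.
\]
Iterate this $\lceil15\ln n\rceil$ times, or until $j=0$. We obtain
\begin{equation}\label{three}
R_j(U)\le3\qquad\text{whenever }|U|\le3.
\end{equation}

Write $W(e)=W_{\ell-1}(e)$ for a pair $e$. By \eqref{three}, any two of these numbers are within a factor of $9$. We claim that, for distinct pairs $e,e'$,
\begin{equation}\label{fine}
\ex\bigg(\one_\E\Big(\frac{W(e)}{W(e')}-1\Big)^2\ \bigg|\ e,e'\in G\bigg)=O(\ell/m).
\end{equation}
This is trivial for $\ell=1$. Otherwise, apply \eqref{pair} with $U=\{z\}$ and $j=\ell-1$. Here $S_v$ is the weight of the $(\ell-1)$-matchings that avoid $z,w$ and cover $v$. With $z,w$ fixed, these quantities sum over $v$ to $2(\ell-1)W(zw)$. By \eqref{bern} and \eqref{three}, they all have the same order. Hence $dy_{\max}=O(\ell W(zw)/n)$, and on $\E$,
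\[
\Big|\frac{W(zv)}{W(zw)}-1\Big|=O\Big(\frac{\ell}{nd}\Big)\frac{|S_w-S_v|}{y_{\max}}.
\]
Given $G-U'$, the ratio $(S_w-S_v)/y_{\max}$ has mean zero and variance at most $2d$. Conditioning on two given pairs being edges affects at most two of its terms, so its second moment remains $O(d)$. As $\ell^2/(n^2d)=O(\ell/m)$, this proves \eqref{fine} for intersecting pairs. For disjoint pairs, compare each with a pair that meets both.

Choose an $\ell$-matching of $K_n$ with probability proportional to its weight. It contains $e$ with probability
\[
\tilde\pi_e=\frac{\ell\,\omega_eW(e)}{\sum_{e'}\omega_{e'}W(e')},
\]
which is $O(\omega_e\ell/m)$ on $\E$. So it lies in $G$ with probability $1-O(n^{-8})$, and in that case it is uniformly distributed. Thus $X>0$ and $\pi_e=\tilde\pi_e+O(n^{-8})$. Finally, on $\E$,
\[
V=\frac1{2e(G)}\sum_{e,e'\in G}(\pi_e-\pi_{e'})^2
=O\Big(\frac{\ell^2}{m^3}\Big)\sum_{e,e'\in G}\Big(\frac{W(e)}{W(e')}-1\Big)^2+O(n^{-14}).
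\]
Now \eqref{fine} gives $\ex(V\one_\E)=O(\ell^3/m^2)$. \qed

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sparse}}

\subsection{The matching polynomial}

For a graph $H$ and $x>0$, let $Z_H(x)=\sum_jX_j(H)x^{|V(H)|-2j}$. The Heilmann--Lieb theorem~\cite{HL} states that
\[
Z_G(x)=x^{n-2\nu}\prod_{j=1}^{\nu}(x^2+\theta_j^2)
\]
for some real $\theta_j>0$. Comparing coefficients gives $\sum\theta_j^2=e(G)$, $\prod\theta_j^2=X_\nu$ and $\sum\theta_j^{-2}=X_{\nu-1}/X_\nu$.

Put $K=2(\nu-\ell)$ and $k=\ex K$. With $x=\ee^t$, define
\[
f(t)=\ln Z_G(x)-(n-2\ell)\ln x=\sum_j\ln(x^2+\theta_j^2)-K\ln x,
\qquad D(t)=\sum_j\frac{2x^2}{x^2+\theta_j^2}.
\]
Differentiating term by term gives
\begin{equation}\label{derivs}
f'=D-K,\qquad f''=\sum_j\frac{4x^2\theta_j^2}{(x^2+\theta_j^2)^2}\le2D,\qquad |f'''|\le2f''.
\end{equation}
If $k>0$, then $\ex f$ has a unique minimum, at the solution of $\ex D(t)=k$.

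\begin{lemma}\label{l:coef}
If $X>0$, then $0\le\inf f-\ln X\le\ln(\nu+1)$. Moreover, if $|f'(t)|<f''(t)/4$, then $f(t)-\inf f\le2f'(t)^2/f''(t)$.
\end{lemma}

\begin{proof}
We have $\ee^{f}=\sum_jX_jx^{2(\ell-j)}\ge X$. The sequence $(X_j)$ is log-concave by Newton's inequalities. So the term $j=\ell$ is largest when $x^2=X_\ell/X_{\ell-1}$, which proves the first assertion. By \eqref{derivs}, $f''(t+u)\ge\ee^{-2|u|}f''(t)$. Hence $f'$ vanishes within distance $2|f'(t)|/f''(t)$ of $t$, and convexity gives the second assertion.
\end{proof}

Choose a matching $M$ of $H$ with probability proportional to $x^{-2|M|}$. Let $P_v^H=xZ_{H-v}/Z_H$ be the probability that $v$ is uncovered, and set $P_v^H=0$ for $v\notin V(H)$. Then $\sum_vP_v^G=n-2\nu+D$. Expanding $Z_H$ at $v$ gives
\begin{equation}\label{rec}
\frac1{P_v^H}=1+\frac1{x^2}\sum_{w\sim v}P_w^{H-v}.
\end{equation}
By induction, $P_v^H$ is non-decreasing in $x$ and $P_v^H/x^2$ is non-increasing. The next lemma is a form of the well-known disagreement path argument; see~\cite{vdB}.

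\begin{lemma}\label{l:couple}
The sets of uncovered vertices in $H$ and in $H-v$ can be coupled so that they differ in exactly one vertex. In particular, $\sum_w|P_w^H-P_w^{H-v}|\le1$.
\end{lemma}

\begin{proof}
Given that $v$ is uncovered, $M$ is distributed as the matching of $H-v$. Given that $vw\in M$, the rest of $M$ is distributed as the matching of $H-v-w$. In that case apply induction to the graph $H-v$ and the vertex $w$.
\end{proof}

We also need a criterion for asymptotic normality.

\begin{lemma}\label{l:clt}
Let $F=F(G)$ and $L=L(n)$. Suppose that $|\Delta_eF|\le L$ for all $e$, and that $\big\|\sum_{e\ne e'}|\Delta_{e'}\Delta_eF|\big\|_2\le Ln$ for each $e'$. If $\Var F=\omega(L^2(1+d\sqrt m))$, then $(F-\ex F)/\sqrt{\Var F}\dto\N(0,1)$.
\end{lemma}

\begin{proof}
Order the pairs, and let $\mathcal F_e$ be generated by those before $e$. Then $F-\ex F=\sum_e(\xi_e-p)g_e$, where $g_e=\ex(\Delta_eF\mid\mathcal F_e)$. These martingale increments are $o(\sqrt{\Var F})$ uniformly. Their conditional variances sum to $Q=p(1-p)\sum g_e^2$, and $\ex Q=\Var F$. By the martingale central limit theorem~\cite[Corollary 3.1]{HH}, it suffices to show that $Q/\ex Q\to1$ in probability.

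Fix $e'$. For $e>e'$, put $Y_e=|\Delta_{e'}\Delta_eF|$ and $\hat Y_e=\ex(Y_e\mid\mathcal F_e)$. Then $|\Delta_{e'}Q|\le2Lp\sum\hat Y_e$. Also
\[
\ex\Big(\sum\hat Y_e\Big)^2\le2\sum_{e_1\le e_2}\ex(\hat Y_{e_1}Y_{e_2})\le2\Big\|\sum\hat Y_e\Big\|_2\Big\|\sum Y_e\Big\|_2.
\]
Hence $\|\Delta_{e'}Q\|_2\le4L^2d$. By \eqref{ES1}, $\Var Q\le16mL^4d^2=o((\ex Q)^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(ii) and (iii)}\label{s:bounded}

We may assume that $\ell=\Omega(m)$. In case (ii), $\Delta_e\nu\in\{0,1\}$, and it equals $1$ when both ends of $e$ are isolated in $G-e$. The latter event has probability $1-o(1)$. So \eqref{ES1} gives $\Var(\nu-e(G))=o(m)$, and $\nu$ is asymptotically normal with variance $(1+o(1))m$. Since $\nu\ge\ell$ a.a.s., we get $k=\omega(\sqrt m)$. In case (iii), $k=\omega(n/\ln n)$ by assumption.

Let $t_0$ minimise $\ex f$, and put $x=\ee^{t_0}$. Then $\ell=\ex\sum\theta_j^2/(x^2+\theta_j^2)\le m/x^2$, so $x=O(1)$. We next show that $x^2=\omega(m^{-1/2})$.

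In case (ii), a component $C$ contributes at most $2^{e(C)}$ to $\sum\theta_j^{-2}$. Counting spanning trees, the expected contribution of components with at least three vertices is at most
\[
\sum_{r\ge3}\binom nrr^{r-2}(2p)^{r-1}(1+p)^{r^2/2}\le\sum_{r\ge3}n\ee^{(1+d)r}(2d)^{r-1}=o(m).
\]
An isolated edge has $\theta=1$, and the expected number of them is $(1+o(1))m$. Thus $k=\ex D(t_0)\sim2mx^2/(1+x^2)$. It follows that $x^2=\omega(m^{-1/2})$ and $\ln(1+x^{-2})\sim\Lambda$.

In case (iii), if $x<1$, then
\[
D(t_0)\ln(1/x)\le\int_{-\infty}^0D(t)\,\mathrm dt=\ln\frac{Z_G(1)}{X_\nu}\le e(G).
\]
Hence $\ln(1/x)\le m/k=o(\ln n)$, and $x=n^{-o(1)}$.

In both cases, Lemma~\ref{l:couple} shows that one edge changes $f'(t_0)=\sum_vP_v^G-(n-2\ell)$ by at most $2$. So $f'(t_0)=O_p(\sqrt m)$ by \eqref{ES1}. The number of isolated edges has mean $\Omega(m)$ and variance $O(m)$, so a.a.s.\ $f''(t_0)=\Omega(mx^2)=\omega(\sqrt m)$. Lemma~\ref{l:coef} now gives
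\[
\ln X=f(t_0)+O_p(x^{-2}+\ln m)=f(t_0)+o_p(\sqrt m).
\]

Let $F=f(t_0)$. Then $\Delta_eF=\ln(1+q_e/x^2)$, where $q_e$ is the probability that both ends of $e$ are uncovered in the random matching of $G-e$. In case (ii), $q_e=1$ with probability $1-o(1)$. So \eqref{ES1} gives $F=\ex F+\Lambda(e(G)-m)+o_p(\Lambda\sqrt m)$, which proves (ii).

In case (iii), $q_e=1$ with probability $\Omega(1)$. Hence $\Var F\ge p(1-p)\sum_e(\ex\Delta_eF)^2=\Omega(n)$. By Lemma~\ref{l:couple}, the uncovered sets of $G+e'$ and $G-e'$ can be coupled to differ in at most two vertices. So the sum of $|\Delta_{e'}q_e|$ over $e\notin G+e'$ is at most $2n$. Consequently,
\[
\sum_{e\ne e'}|\Delta_{e'}\Delta_eF|\le x^{-2}(2n+e(G)).
\]
Lemma~\ref{l:clt} applies with $L=O(x^{-2})=n^{o(1)}$. This proves (iii) with $\sigma^2=\Var F$. \qed

\subsection{The recursion at small values of $x$}

From now on, $d\to\infty$ and $d\le\ln^4n$. Write $x=\eta\sqrt d$, and translate the variable $t$ so that $\eta=\ee^t$. This does not affect \eqref{derivs} or Lemma~\ref{l:coef}. In this subsection
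\[
n^{-0.9}\le\eta\le\eta_0,
\]
where $\eta_0\ge2$ is an arbitrary constant. All estimates are uniform in $\eta$.

Let $h_v^H=P_v^H/\eta$ and $h_v=h_v^G$. Then $h_v^H\le1/\eta$. By \eqref{rec} and Lemma~\ref{l:couple},
\begin{equation}\label{hrec}
\frac1{h_v^H}=\eta+\frac1d\sum_{w\sim v}h_w^{H-v},\qquad\sum_w|h_w^H-h_w^{H-v}|\le\frac1\eta.
\end{equation}
Let $h_*=h_*(\eta)$ be the positive solution of $h_*(\eta+h_*)=1$. Put $c=1/(6\eta_0)$, $A=1+2/c$ and $\hat h=\min\{h,A\}$. Note that $h_*\ge1/(\eta+1)>2c$ for all $\eta\le2\eta_0$.

\begin{lemma}\label{l:local}
With probability $1-O(n^{-10})$, every graph $H=G-U$ with $|U|\le4$ satisfies
\begin{equation}\label{good}
\sum_{w\in V(H)}|\hat h_w^H-h_*|=o(n),\qquad|\{w:h_w^H\ge A\}|\le n\exp(-\Omega(d^{1/4})).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ex_v$ for expectation given $G-v$. Let $\phi:[0,\infty)\to[0,A]$ be $1$-Lipschitz and constant on $[A,\infty)$. Put
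\[
Y=\sum_v\big(\phi(h_v)-\ex_v\phi(h_v)\big).
\]
Suppose that we alter the edges at one vertex. By \eqref{hrec}, the vector $h^G$ and each vector $h^{G-v}$ move by at most $2/\eta$ in the $\ell^1$ norm. The map $y\mapsto\phi(1/(\eta+y))$ is $A^2$-Lipschitz, so each $\ex_v\phi(h_v)$ moves by at most $2A^2/(n\eta)$. Hence $Y$ changes by $O(1/\eta)$.

Let a superscript $(v)$ indicate that the edges at $v$ have been resampled. Exchangeability and the inequality $|\ee^y-\ee^z|\le|y-z|(\ee^y+\ee^z)/2$ give, for real $u$,
\[
|\ex(Y\ee^{uY})|=\frac12\Big|\sum_v\ex\big((\phi(h_v)-\phi(h_v^{(v)}))(\ee^{uY}-\ee^{uY^{(v)}})\big)\Big|=O(n|u|/\eta)\,\ex\ee^{uY}.
\]
Integrating, $\ln\ex\ee^{uY}=O(nu^2/\eta)$. Therefore
\begin{equation}\label{avg}
|Y|\le n^{0.96}\quad\text{with probability }1-\exp(-\Omega(n^{0.02})).
\end{equation}

Consider the scales $\eta,2\eta,4\eta,\dots$, ending with the one in $(\eta_0,2\eta_0]$. We may assume that $e(G)\le nd$, and that $|Y|\le n^{0.96}$ at every scale for each of
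\[
\phi_1(y)=\min\{1,(y-A+1)_+\},\qquad\phi_2(y)=\min\{y,A\},\qquad\phi_3(y)=|\phi_2(y)-h_*|.
\]
Let $\bar h=n^{-1}\sum_v\hat h_v$. We claim that, at any scale, $\bar h\ge c$ implies both $\bar h\ge2c$ and \eqref{good}.

Put
\begin{equation}\label{sums}
\Sigma_v=\frac1d\sum_w\xi_{vw}h_w^{G-v},\qquad\hat\Sigma_v=\frac1d\sum_w\xi_{vw}\hat h_w^{G-v}.
\end{equation}
Given $G-v$, the sum $\hat\Sigma_v$ has mean $\bar h+O(n^{-0.1})$ and variance $O(1/d)$. By Chernoff's inequality, it is at least $c/2$ with conditional probability $1-\ee^{-\Omega(d)}$. In that case $h_v\le A-1$. So \eqref{avg} for $\phi_1$ gives
\[
\frac1n\sum_v\phi_1(h_v)\le\ee^{-\Omega(d)}+n^{-0.04}=\exp(-\Omega(d^{1/4})).
\]
By \eqref{hrec}, deleting four vertices changes the left side by $O(n^{-0.1})$. This proves the second part of \eqref{good}.

It follows that $\Sigma_v=\hat\Sigma_v$ with conditional probability $1-o(1)$. Hence $\ex_v\phi_i(h_v)=\phi_i(1/(\eta+\bar h))+o(1)$, uniformly in $v$. Using $\phi_2$ gives $\bar h=1/(\eta+\bar h)+o(1)$, and so $\bar h=h_*+o(1)\ge2c$. Using $\phi_3$ and \eqref{hrec} gives the first part of \eqref{good}. This proves the claim.

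At the largest scale, all $h_w^H\le1/2$. Then \eqref{hrec} and Jensen's inequality give $\bar h\ge1/(\eta+1)\ge c$. Since $P_v^G/x^2$ is non-increasing, halving $\eta$ reduces each $h_v$ by a factor of at most $2$. So $\bar h\ge2c$ at one scale implies $\bar h\ge c$ at the next one down. The lemma follows by induction.
\end{proof}

Call $H$ \emph{good} if it satisfies \eqref{good}, and call $w$ \emph{typical} in $H$ if $h_w^H\ge c$. A good graph has at least $0.99n$ typical vertices. So a new vertex is adjacent to none of them with probability at most $\ee^{-0.99d}$.

Put $s=\sqrt{n\ee^{-d}}$ and $b=b(t)=h_*^2/d$.

\begin{lemma}\label{l:var}
$\Var\big(f(t)-b\,e(G)-tI\big)=o(n/d+t^2s^2)$.
\end{lemma}

\begin{proof}
Fix $v$, and let $J$ count the neighbours of $v$ that are isolated in $G-v$. We have $Z_G/Z_{G-v}=\sqrt d/h_v$. So, up to a function of $G-v$, the variable in question equals
\[
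T=-\ln h_v-b\deg v-t(\one_{\deg v=0}-J).
\]
By \eqref{ES2}, it suffices to find a function $T_0$ of $G-v$ with $\ex(T-T_0)^2=o(1/d+t^2\ee^{-d})$.

Use the notation \eqref{sums}, and put $\mu=\ex_v\hat\Sigma_v$. If $G-v$ is good, then $\mu=h_*+o(1)$, and we set $T_0=\ln(\eta+\mu)-b(n-1)p$. Otherwise we set $T_0=0$. In either case $T_0=O(1)$.

Let $\mathcal M$ be the event that $G-v$ is good, $\Sigma_v=\hat\Sigma_v\ge c/2$ and $J=0$. Then $\pr(\mathcal M^c)=\exp(-\Omega(d^{1/4}))$. On $\mathcal M$,
\[
T-T_0=\frac1d\sum_{w\ne v}(\xi_{vw}-p)\Big(\frac{\hat h_w^{G-v}}{\eta+\mu}-h_*^2\Big)+O\big((\hat\Sigma_v-\mu)^2\big).
\]
Given a good $G-v$, the first term has second moment $o(1/d)$ by \eqref{good}, and the second has second moment $O(d^{-2})$.

To treat $\mathcal M^c$, we bound the tails of $h$. The following estimates hold for a fixed vertex $u$ of $H=G-U$, where $U$ is fixed and $|U|$ is at most $3$, $2$ and $1$, respectively:
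\begin{align*}
\pr(h_u^H>d^2)&=O(\ee^{-0.99d}+n^{-10}),\\
\pr(h_u^H<d^{-4})&=O(d\ee^{-0.99d}+dn^{-10}),\\
\pr(h_u^H>d^5,\ \deg_Hu\ge1)&=O(\ee^{-1.9d}+n^{-10}).
\end{align*}
The first event requires $u$ to have no neighbour that is typical in $H-u$. The second requires $\deg u>d^2$, which has probability at most $\ee^{-d^2}$, or a neighbour $w$ with $h_w^{H-u}>d^2$. The third requires both a neighbour $w$ with $h_w^{H-u}<d^{-4}$ and the absence of a typical neighbour. These last two conditions concern disjoint sets of vertices, so they are independent given $H-u$. Each estimate after the first thus follows from its predecessor.

Let $\mathcal B$ be the event that at least one of the following occurs:
\begin{itemize}
\item $\deg v>d^2$, or $J\ge2$;
\item $\deg v\ge1$ and $h_v>d^5$;
\item some neighbour $w$ of $v$ is not isolated in $G-v$ and has $h_w^{G-v}>d^5$.
\end{itemize}
Then $\pr(\mathcal B)=O(\ee^{-1.8d}+n^{-9})$. Outside $\mathcal B$ we have $T=O(d)$. Indeed, $T=0$ if $\deg v=0$. If $J=1$, then $1/d\le\eta/h_v\le\eta^2+d$. In the remaining case, $d^{-5}\le1/h_v\le\eta+d^6$. So $\mathcal M^c\setminus\mathcal B$ contributes $o(1/d)$ to $\ex(T-T_0)^2$.

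Finally, $T=O((1+|t|)(1+\deg v))$ always. Splitting according to whether $\deg v\le d^2$, we see that $\mathcal B$ contributes $O((1+t^2)(\ee^{-1.7d}+n^{-8}))$. This is $o(1/d+t^2\ee^{-d})$.
\end{proof}

\begin{lemma}\label{l:density}
We have $\ex D(t)=\Theta(n\eta)$. Moreover, a.a.s.\ $2D(t)\ge f''(t)=\Omega(n\eta)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:local} at $\eta$ and $2\eta$. Each $P_v^G$ is non-decreasing in $x$, so a.a.s.
\[
D(t+\ln2)-D(t)\ge n\eta\big(2h_*(2\eta)-h_*(\eta)-o(1)\big)=\Omega(n\eta).
\]
By \eqref{derivs}, the left side is at most $(4\ln2)f''(t)$. This proves the lower bounds.

For the upper bound, write $P_v^H(0)$ for the limit as $x\downarrow0$. Let $\delta_j=\ex(P_v^H(x)-P_v^H(0))$, where $H$ is $G$ with $j$ fixed vertices other than $v$ deleted. Then $\ex D=n\delta_0$, and Lemma~\ref{l:couple} gives $(n-2)\delta_2\le n\delta_0+4$. By \eqref{rec},
\[
P_v^G=\Big(1+\sum_{w\sim v}\frac1{R_w}\Big)^{-1},\qquad R_w=x^2+\sum_{u\sim w,\ u\ne v}P_u^{G-v-w}.
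\]
The first expression is increasing and $1$-Lipschitz in each $R_w\ge0$. Also $R_w$ depends only on $G-v$, and $\ex(R_w(x)-R_w(0))\le x^2+d\delta_2$.

Condition on a good $G-v$, and let $r$ be the number of typical neighbours of $v$. If $r\ge1$, then $P_v^G\le\eta d/(cr)$. Since $\ex_v(1/(r+1))=O(1/d)$, this case contributes $O(\eta)$ to $\delta_0$. If $r=0$, we use
\[
P_v^G(x)-P_v^G(0)\le\sum_{w\text{ not typical}}\xi_{vw}(R_w(x)-R_w(0)).
\]
The right side is conditionally independent of the event $r=0$. Therefore
\[
\delta_0\le O(\eta)+d\ee^{-0.99d}(\eta^2d+d\delta_2)+O(n^{-10})=O(\eta)+o(\delta_0+1/n).
\]
Hence $\delta_0=O(\eta)$.
\end{proof}

The last lemma follows from the existence of short augmenting paths, proved in~\cite{BMST}. We include an argument along the same lines for growing $d$.

\begin{lemma}\label{l:smallest}
A.a.s.\ $\sum_j\theta_j^{-2}\le\exp(O(\ln^2n))$.
\end{lemma}

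\begin{proof}
A.a.s.\ $G$ has the following two properties.
\begin{itemize}
\item[(a)] Any two disjoint sets of at least $n/100$ vertices are joined by an edge.
\item[(b)] If $\ln n\le r\le n/100$, and $S$ consists of $r$ vertices of a tree $T\subseteq G$ of order $2r-1$, then $S$ has at least $6r$ neighbours outside $T$.
\end{itemize}
Property (a) follows from a union bound. For (b), the expected number of pairs $(T,S)$ is at most $n(2\ee d)^{2r}$. Each violates (b) with conditional probability at most
\[
\sum_{j<6r}\frac{(dr)^j}{j!}(1-p)^{r(n-8r)}\le(\ee d)^{6r}\ee^{-0.9dr}.
\]
The sum of the products over $r\ge\ln n$ tends to $0$.

We show that every non-maximum matching $M$ has an augmenting path of length $O(\ln n)$. Take any augmenting path, and let $r=\lceil\ln n\rceil$. We may assume that the path has at least $4r$ vertices. Its first and last $2r-1$ vertices form disjoint alternating trees $T_1,T_2$. Each consists of an uncovered root and the ends of $r-1$ edges of $M$. Each has $r$ \emph{even} vertices, meaning those at even distance from the root.

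Suppose that we have two such trees with $r\le n/100$. By (b), the even vertices of $T_1$ have at least $4r$ neighbours outside both trees. If one of these is uncovered, we have found an augmenting path. Otherwise we attach to $T_1$ exactly $r$ of the edges of $M$ that cover them. The even vertices of $T_2$ still have at least $2r$ neighbours outside both trees, so we can treat $T_2$ in the same way. This doubles $r$ and increases the depths by at most $2$. After $O(\ln n)$ rounds, (a) gives an edge between even vertices of the two trees. This edge completes an augmenting path of length $O(\ln n)$.

A $(\nu-1)$-matching is determined by such a path and the resulting maximum matching. Hence $X_{\nu-1}\le n^{O(\ln n)}X_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sparse}}

Here $\beta^2=\Theta(n/d)$ and $s=o(\beta)$. Direct calculation gives
\[
\Var I\sim s^2,\qquad\operatorname{Cov}(e(G),I)=-n(n-1)p(1-p)^{n-1}=o(s\sqrt m).
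\]
We have $|\Delta_eI|\le2$ and $|\Delta_{e'}\Delta_eI|\le1$, and the latter vanishes unless $e$ and $e'$ meet. So Lemma~\ref{l:clt} shows that $\ell e(G)/m-\Lambda I$ is asymptotically normal, with variance $(1+o(1))\sigma^2$. It also shows that $I$ is asymptotically normal when $s\ge n^{0.4}$.

By Lemmas~\ref{l:coef} and~\ref{l:var}, it now suffices to find a deterministic $t_0$, with $n^{-0.9}\le\ee^{t_0}=O(1)$, such that
\begin{equation}\label{goal}
b(t_0)\sim\ell/m,\qquad(t_0+\Lambda)s=o(\sigma),\qquad f(t_0)-\inf f=o_p(\sigma).
\end{equation}

We first determine the fluctuations of $K$. Let $t_1=-0.9\ln n$ and $t_2=-0.8\ln n$. By \eqref{derivs},
\[
0\le\frac{f(t_2)-f(t_1)}{t_2-t_1}+K\le D(t_2),
\]
and $\ex D(t_2)=O(n^{0.2})$ by Lemma~\ref{l:density}. Apply Lemma~\ref{l:var} at $t_1$ and $t_2$, where $b\sim1/d$. This gives
\begin{equation}\label{K}
K=k-(I-\ex I)+o_p(s+\beta/\ln n).
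\end{equation}
Recall that $K\ge0$ a.a.s. If $s=\Omega(\beta/\ln n)$, then $(K-k)/s\dto\N(0,1)$, which forces $k/s\to\infty$. If $s=o(\beta/\ln n)$, then $K=k+o_p(\beta/\ln n)$. So, along a subsequence, one of the following two cases holds.

\medskip\noindent\emph{Case 1: $s$ and $k$ are $o(\beta/\ln n)$, and $K=o_p(\beta/\ln n)$.}
Then $\ell\sim n/2$. Take $t_0=t_2$, and let $x_0$ be the corresponding value of $x$. The first two conditions in \eqref{goal} hold.

Suppose that $t\le t_0$. We use $K\ge0$ and the inequality $\ln(1+y)\le\frac{y}{1+y}(1+\ln(1+y))$. With Lemmas~\ref{l:density} and~\ref{l:smallest}, they give
\[
f(t_0)-f(t)\le\sum_j\ln(1+x_0^2/\theta_j^2)\le D(t_0)\,O(\ln^2n)=O_p(n^{0.2}\ln^2n).
\]
For $t\ge t_0$, note that $f'\ge-K$ everywhere, and that $f'(0)>0$ a.a.s.\ by Lemma~\ref{l:density}. Hence $f(t_0)-f(t)\le K|t_0|=o_p(\beta)$. This proves \eqref{goal}.

\medskip\noindent\emph{Case 2: $k\ge n^{0.4}$ and $K/k\to1$ in probability.}
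Let $t_0$ minimise $\ex f$. Thus $\ex D(t_0)=k$, or equivalently $\ex\sum_vP_v^G=n-2\ell$ at $t_0$. For $n^{-0.9}\le\eta=O(1)$, Lemma~\ref{l:local} gives
\[
\ex\sum_vP_v^G=n(\eta h_*+o(1))=n(1-h_*^2+o(1)).
\]
As $\ell=\Omega(n)$, this exceeds $n-2\ell$ when $\eta$ is a large constant. Together with Lemma~\ref{l:density}, this shows that $\ee^{t_0}=\Theta(k/n)$ and $h_*^2\sim2\ell/n$ at $t_0$. Hence $b(t_0)\sim\ell/m$ and $t_0=-\Lambda+O(1)$. It remains to verify the last condition in \eqref{goal}.

Suppose first that $k=o(\sigma)$, so that $\ee^{t_0}=o(1)$. Let $C$ be a large constant. By Lemma~\ref{l:density}, a.a.s.\ $D(t_0+\ln C)>2k$. By the same lemma and Markov's inequality, $D(t_0-\ln C)<k/2$ with probability $1-O(1/C)$. So $f'=D-K$ vanishes at a point $t_0+O_p(1)$. Since $f'(t_0)=O_p(k)$, convexity gives $f(t_0)-\inf f=O_p(k)=o_p(\sigma)$.

Suppose finally that $k=\Omega(\sigma)$. Fix a small $\eps>0$ and put $\delta=\eps\sqrt{\sigma/k}=O(\eps)$. Moving $t_0$ by $\delta$ changes $\eta$ by $O(\sqrt{\sigma k}/n)=o(1)$. Thus $b(t_0\pm\delta)\sim b(t_0)$. Writing $g=f-\ex f$, we obtain from Lemma~\ref{l:var} that
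\[
g(t_0\pm\delta)-g(t_0)=o_p(\sigma).
\]
Also $\ex f'(t_0)=0$, and $\ex f''\le2\ex D=O(k)$ on $[t_0-\delta,t_0+\delta]$. By convexity, $f'(t_0)$ lies between the left and right difference quotients with step $\delta$. Therefore
\[
|f'(t_0)|\le O(k\delta)+o_p(\sigma)/\delta=O(\eps\sqrt{k\sigma})+o_p(\sqrt{k\sigma}).
\]
As $\eps$ is arbitrary, $f'(t_0)=o_p(\sqrt{k\sigma})=o_p(k)$. By Lemma~\ref{l:density}, a.a.s.\ $f''(t_0)=\Omega(k)$. Lemma~\ref{l:coef} then gives $f(t_0)-\inf f=o_p(\sigma)$.

This proves \eqref{goal} in all cases, and completes the proofs of Theorems~\ref{t:sparse} and~\ref{t:main}. \qed

\end{document}
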